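\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\smnoind}{\smallskip\noindent}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\baselineskip=17pt

\title[Orthogonality preservers without the module assumption]{Linear orthogonality preservers of Hilbert $C^*$-modules without the module assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46L08, 46H40, 47B49}

\begin{abstract}
Let $A$ be an arbitrary $C^*$-algebra, and let $\Phi:E\to F$ be a linear map between Hilbert $A$-modules, with no continuity assumed. We show that if $\Phi$ is local, that is, $xa=0$ implies $\Phi(x)a=0$, then it is an $A$-module map. If it also preserves orthogonality, then
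$$\la\Phi(x),\Phi(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E)$$
for a unique positive central multiplier $u$ of the ideal generated by the inner products of $E$. This proves a conjecture of Leung, Ng and Wong. We then drop locality as well, and allow different coefficient algebras. A linear bijection preserves orthogonality if and only if it conjugates the adjointable operators of $E$ $*$-homomorphically into those of $F$, and it is then bounded away from a finite dimensional summand of that operator algebra. Consequently, a full Hilbert module over a $\sigma$-unital $C^*$-algebra is determined, together with the algebra, by its linear structure and its orthogonality relation. The same method shows that every zero product preserving linear bijection between $C^*$-algebras is continuous, which settles a conjecture of Araujo and Jarosz.
\end{abstract}

\maketitle

\section{Introduction}

A linear map between Hilbert spaces that keeps orthogonal vectors orthogonal is a multiple of an isometry. This is the linear counterpart of Uhlhorn's theorem, and it says that a Hilbert space can be recovered from its linear structure and its orthogonality relation.

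Let $E$ be a Hilbert module over a $C^*$-algebra $A$, and let $I_E$ be the closed ideal spanned by its inner products. A map $\Phi$ from $E$ to another Hilbert $C^*$-module $F$ is \emph{orthogonality preserving} if $\la x,y\ra=0$ implies $\la\Phi(x),\Phi(y)\ra=0$. Leung, Ng and Wong proved the following in \cite[Theorem 3.2]{LNW}.
\begin{quotation}
{\it If $\Phi:E\to F$ is an orthogonality preserving $A$-module map, then there is a unique $u\in Z(M(I_E))_+$ with}
\end{quotation}
\begin{equation}\label{eq:u}
\la\Phi(x),\Phi(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E).
\end{equation}
The identity $\Phi(xa)=\Phi(x)a$ asks for much more than linearity. Call $\Phi$ \emph{local} if it merely satisfies
$$xa=0\quad\Rightarrow\quad\Phi(x)a=0\qquad(x\in E;\ a\in A).$$
The same authors made the following conjecture (Conjecture 1.2 in the arXiv version of \cite{LNW-rr0}).
\begin{quotation}
For any $C^*$-algebra $A$ and any full Hilbert $A$-module $E$, every local orthogonality preserving linear map on $E$ satisfies \eqref{eq:u}.
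\end{quotation}

\medskip

Our first aim is to prove this conjecture. Theorems \ref{thm:local} and \ref{thm:main} give the following, in which neither fullness nor continuity is assumed.
\begin{quotation}
{\it Every local linear map between Hilbert $A$-modules is an $A$-module map. A linear map is local and orthogonality preserving if and only if it satisfies \eqref{eq:u} for some $u\in Z(M(I_E))_+$.}
\end{quotation}
The result extends to pairs of maps. Moreover, ``linear'' can be weakened to ``additive'' precisely when $A$ has no non-zero commutative ideal.

\medskip

Locality still refers to the action of $A$, whereas the statement for Hilbert spaces involves nothing but linearity and orthogonality. Our second aim is to remove every reference to the module structure from the hypotheses. Write $\CL(E)$ for the $C^*$-algebra of adjointable operators on $E$. Theorems \ref{thm:cov} and \ref{thm:uhl} contain the following.
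\begin{quotation}
{\it Let $E$ and $F$ be Hilbert modules over arbitrary, possibly different, $C^*$-algebras. A linear bijection $\Phi:E\to F$ preserves orthogonality if and only if $k\mapsto\Phi k\Phi^{-1}$ is a $*$-homomorphism from $\CL(E)$ into $\CL(F)$. In this case $\Phi$ is bounded on $(1-e)E$ for a central projection $e\in\CL(E)$ with $\dim e\CL(E)<\infty$.

If $\Phi^{-1}$ also preserves orthogonality, and $I_E$ and $I_F$ are $\sigma$-unital, then there are a $*$-isomorphism $\sigma:I_E\to I_F$ and a linear bijection $U:E\to F$ with $\la Ux,Uy\ra=\sigma(\la x,y\ra)$ for all $x,y\in E$.}
\end{quotation}
The projection $e$ cannot be avoided. In the conjugate $\bar H$ of a Hilbert space, viewed as a Hilbert $\CK(H)$-module, no two non-zero vectors are orthogonal, so that every linear map preserves orthogonality. This example was used in \cite{LNW,LNW-rr0} to justify a module assumption. Here $\CL(\bar H)=\mathbb C$, and our theorem shows that, for bijections, finitely many summands of this kind and their matrix amplifications are the only source of discontinuity. For a completely arbitrary linear orthogonality preserver, Theorem \ref{thm:gen} confines the discontinuity to a finite dimensional quotient of $\CL(E)$. We do not classify the singular behaviour that can occur there.

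\medskip

Let us describe what was known. Formula \eqref{eq:u} was obtained for module maps over standard $C^*$-algebras in \cite{IT}, and for bounded module maps in \cite{FMP}. The conjecture was verified for commutative $A$ in \cite{LNW-comm}, and in \cite{LNW-rr0} for standard $C^*$-algebras, $W^*$-algebras, and properly infinite unital algebras of real rank zero. By \cite{LNW-auto}, a local linear map is a module map if it is bounded, or if $A$ is commutative or finite dimensional. Pairs of maps were treated by Frank, Moslehian and Zamani \cite{FMZ}, for bounded module maps over general algebras and for local maps over standard algebras. Bijections between modules over different commutative algebras were studied in \cite{LNW-comm} under a locality-type assumption.

\medskip

Our proofs do not use the theorem of \cite{LNW}, and they avoid open projections and biduals. They all rest on Lemma \ref{lem:key}. Its first step is the gliding hump argument of Bade and Curtis \cite{BC}, and the passage from single self-adjoint elements to an ideal of finite codimension follows Ringrose \cite{Rin}. In those papers the multiplicative structure of the map supplies a two-sided ideal. We start with only a one-sided ideal, and use square-zero elements to find a large two-sided ideal inside it.

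\medskip

The same lemma applies to zero product preservers. Araujo and Jarosz \cite{AJ} conjectured that a linear bijection between $C^*$-algebras which preserves zero products in both directions is continuous, and is a central multiple of an isomorphism. We prove this in Theorem \ref{thm:zp}, assuming preservation in one direction only. Earlier results cover commutative algebras \cite{Jar}, standard operator algebras \cite{AJ}, bounded maps \cite{CKLW,ABEV}, $W^*$-algebras \cite{LTW}, and zero-product balanced algebras \cite{GT}.

\medskip

Finally, the closest antecedent of Theorem \ref{thm:cov} is a result of Schweizer \cite[9.6]{Sch}, which is discussed in \cite{LNW}. It associates with a \emph{bounded} linear orthogonality preserver $\Phi$ a morphism $\pi$ on the compact operators such that $\Phi(kx)=\pi(k)\Phi(x)$. The bounded case of Theorem \ref{thm:cov} is essentially his result. What is new is that boundedness need not be assumed.

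\section{Notation and preliminaries}

Throughout, $A$ and $B$ are $C^*$-algebras, $M(A)$ is the multiplier algebra, and $Z(\cdot)$ denotes the center. ``Linear'' means complex linear, and maps are not assumed to be continuous unless we say so. For a Hilbert $A$-module $E$ we put $\theta_{x,y}(z):=x\la y,z\ra$. These operators span a dense subspace of $\CK(E)$, and $\CL(E)=M(\CK(E))$. We use two standard facts (see \cite{Lance} and \cite[Chapters 2 and 3]{RW}).

\smnoind (H1) $E$ is a unital right Banach module over $M(A)$ and over $M(I_E)$. Every $x\in E$ has the form $x=w\la w,w\ra=\theta_{w,w}(w)$ for some $w\in E$.

\smnoind (H2) With the inner product $(x,y)\mapsto\theta_{x,y}$, which gives the same norm, $E$ is a left Hilbert $\CK(E)$-module. The compact operators of this left module are the right multiplications by elements of $I_E$, and $\|a\|=\sup_{\|w\|\le1}\|wa\|$ for $a\in I_E$.

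\medskip

The \emph{separating space} of an additive map $\Phi:X\to Y$ between Banach spaces is
$$\FS(\Phi)\ :=\ \{y\in Y:\ \Phi(x_n)\to y\text{ for some sequence }x_n\to0\}.$$
It is closed and stable under rational linear combinations, so it is a real subspace. The following is well known for linear maps.

\begin{lemma}\label{lem:sep}
If $q:Y\to Y/\FS(\Phi)$ is the quotient map, then $q\Phi$ is real linear and bounded. Hence, for a bounded operator $Q$ on $Y$ with values in a Banach space, $Q\Phi$ is continuous if and only if $Q\FS(\Phi)=0$.
\end{lemma}
\begin{proof}
Suppose that $x_n\to0$ and $q\Phi(x_n)\to q(y)$. Choose $s_n\in\FS(\Phi)$ with $\Phi(x_n)+s_n\to y$, and then $x_n'\to0$ with $\Phi(x_n')-s_n\to0$. We get $\Phi(x_n+x_n')\to y$, so $q(y)=0$. Thus the graph of $q\Phi$ is a closed rational subspace, hence a real one, and the closed graph theorem applies. If $Q\FS(\Phi)=0$, then $Q$ factors through $q$. The converse is clear.
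\end{proof}

Let $C$ be a unital $C^*$-algebra. We call a self-adjoint two-sided ideal $N\subseteq C$, not necessarily closed, \emph{large} if $\dim C/\overline N<\infty$. We call a central projection $e\in C$ \emph{small} if $\dim eC<\infty$. When $C=M(A)$, a small projection $e$ satisfies $eC=eA\subseteq A$, because $A$ is an essential ideal.

\begin{lemma}\label{lem:large}
(a) If $N$ is large, there is a small projection $e$ with
$$eC\ =\ \{c\in C:Nc=0\}\ =\ \{c\in C:cN=0\}.$$

\smnoind (b) The intersection of two large ideals is large.
\end{lemma}
\begin{proof}
(a) Both sets equal the annihilator of $\overline N$. This is an ideal that embeds in $C/\overline N$, and we take $e$ to be its unit.

\smnoind (b) The closure of $N_1\cap N_2$ contains $\overline{N_1}\cdot\overline{N_2}=\overline{N_1}\cap\overline{N_2}$.
\end{proof}

The next lemma collects facts from the theory of zero products, for which we claim no novelty. Part (d) is contained in \cite{ABEV}; for (a)--(c) compare \cite{GT}. We include short proofs.

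\begin{lemma}\label{lem:beta}
Let $\beta$ be a biadditive map from $C\times C$ to a Banach space such that $\beta(a,b)=0$ whenever $ab=0$. Then $\beta(c,1)=\beta(1,c)$ in each of the following cases.

\smnoind (a) $c$ is an idempotent.

\smnoind (b) $c=f(h)\,d\,g(h)$, where $h=h^*$ and $d$ are in $C$, and $f,g\in C(\mathbb R)$ have disjoint supports.

\smnoind (c) $C$ has no character, and $c$ is arbitrary.

\smnoind (d) $\beta$ is separately continuous and $c=c^*$. If $\beta$ is also bilinear, then $c$ may be arbitrary.
\end{lemma}
\begin{proof}
(a) Both sides equal $\beta(c,c)$.

\smnoind (b) Take $\phi,\psi\in C(\mathbb R)$ with $\phi\psi=0$, $\phi=1$ on $\supp f$ and $\psi=1$ on $\supp g$. Put $p:=\phi(h)$ and $q:=\psi(h)$. Then $pc=c=cq$ and $pq=c^2=0$, so that $(p+c)(q-c)=0$. Expanding $\beta(p+c,q-c)=0$ gives $\beta(c,q)=\beta(p,c)$. It remains to note that $\beta(c,1-q)=0=\beta(1-p,c)$.

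\smnoind (c) Let $\CN$ be the self-adjoint set of all elements of the form in (b), and let $D$ be the ring it generates. The elements $c$ with $\beta(ac,b)=\beta(a,cb)$ for all $a,b$ form a ring. This ring contains $\CN$, by (b) applied to $(s,t)\mapsto\beta(as,tb)$. So it suffices to show that $D=C$.

Let $m=f(h)dg(h)\in\CN$, and take $\phi\in C(\mathbb R)$ equal to $0$ near $\supp f$ and to $1$ near $\supp g$. For $c\in C$,
$$cmm^*\ =\ \big((1-\phi(h))cm\big)\,m^*+\phi(h)cmm^*\ \in\ \CN\CN+\CN.$$
Thus $Cmm^*\subseteq D$, and by taking adjoints $mm^*C\subseteq D$. Hence $D$ contains the ideal generated by $\{(mm^*)^2:m\in\CN\}$. If this ideal were proper, it would lie in a maximal ideal $P$, which is closed and therefore contains $\CN$. As $C/P$ is simple, for $h,f,g$ as in (b) one of $f(h),g(h)$ would lie in $P$. Every self-adjoint element of $C/P$ would then have a one-point spectrum, and $C$ would have a character.

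\smnoind (d) The map $\beta$ is real bilinear and bounded. Fix $\epsilon>0$. For $j\in\mathbb Z$ put $u_j:=\psi_j(c)$, where $\psi_j(t):=\max\{0,1-|t/\epsilon-j|\}$. Only finitely many $u_j$ are non-zero, $\sum u_j=1$, $\sum j\epsilon u_j=c$, and $u_ju_k=0$ when $|j-k|\ge2$. With $v_r:=\sum_{j\equiv r\ (\mathrm{mod}\ 3)}u_j$ we obtain
\begin{align*}
\beta(c,1)-\beta(1,c)\ &=\ \epsilon\sum_k\big(\beta(u_{k+1},u_k)-\beta(u_k,u_{k+1})\big)\\
&=\ \epsilon\sum_{r=0}^2\big(\beta(v_{r+1},v_r)-\beta(v_r,v_{r+1})\big).
\end{align*}
This has norm at most $6\epsilon\|\beta\|$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{remark}\label{rem:bal}
Let $V$ be a sesquilinear map from $E\times E$ to a Banach space that vanishes on orthogonal pairs. Say that $k\in\CL(E)$ is \emph{balanced} for $V$ if
$$V(k^*x,y)\ =\ V(x,ky)\qquad(x,y\in E).$$
For fixed $x,y$, the bilinear map $(a,b)\mapsto V(a^*x,by)$ on $\CL(E)$ vanishes when $ab=0$. By Lemma \ref{lem:beta}, every linear combination of projections is balanced. Moreover, all of $\CL(E)$ is balanced if $V$ is bounded or if $\CL(E)$ has no character.
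\end{remark}

Our last preliminary result is also known; see \cite{Frank}.

\begin{lemma}\label{lem:unitary}
Let $T:E\to E'$ be a bounded bijective module map between Hilbert $A$-modules. If $E$ is countably generated, then $E$ and $E'$ are unitarily equivalent.
\end{lemma}
\begin{proof}
A Hilbert module is countably generated if and only if its algebra of compact operators is $\sigma$-unital \cite[Proposition 6.7]{Lance}. Let $k\in\CK(E)$ be strictly positive, so that it has dense range. Since $T\theta_{x,y}=\theta_{Tx,y}$, the operator $S:=Tk$ is compact, hence adjointable, and it has dense range. A bounded module map $R$ satisfies $\la Ry,Ry\ra\le\|R\|^2\la y,y\ra$ by \cite[Theorem 2.8]{Pas}. Taking $R=T^{-1}$ gives $k^2\le\|T^{-1}\|^2S^*S$. Thus $|S|$ is strictly positive and has dense range, and $|S|x\mapsto Sx$ extends to a unitary.
\end{proof}

\section{The main results}

In each situation that we consider, a map $\Phi$ is paired with a family of bounded operators, and the pairing vanishes on zero products. The following lemma says that the discontinuity of $\Phi$ is then invisible to a large ideal. By passing to the opposite algebra, one may interchange left and right in its statement.

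\begin{lemma}\label{lem:key}
Let $C$ be a unital $C^*$-algebra, $X$ a unital left Banach $C$-module, $Z$ a unital right $C$-module, and $Y,W$ Banach spaces. Let $\Phi:X\to Y$ be additive, and let $z\mapsto Q_z$ be an additive map from $Z$ to the bounded operators from $Y$ to $W$. Suppose that
\begin{equation}\label{eq:hyp}
Q_{za}\Phi(bx)\ =\ 0\qquad(z\in Z;\ x\in X;\ a,b\in C\text{ with }ab=0).
\end{equation}
Then there is a large ideal $N\subseteq C$ such that $Q_{za}\FS(\Phi)=0$ for all $z\in Z$ and $a\in N$.
\end{lemma}
\begin{proof}
Let $R$ be the set of $a\in C$ such that $Q_{za}\Phi$ is continuous for every $z\in Z$. It is a left ideal, and so
$$N\ :=\ \{a\in C:\ aC\subseteq R\text{ and }a^*C\subseteq R\}$$
is a self-adjoint two-sided ideal contained in $R$. By Lemma \ref{lem:sep}, we only need to show that $N$ is large.

Fix $h=h^*\in C$. Let $S$ be the set of $t\in\mathbb R$ such that, for every open neighbourhood $U$ of $t$, there is $g\in C_c(U)$ with $g(h)\notin R$. We first show that $S$ is finite. Otherwise there are pairwise disjoint open intervals $U_1,U_2,\dots$, each of which meets $S$. Choose $g_n\in C_c(U_n)$ and $z_n\in Z$ such that $Q_n\Phi$ is discontinuous, where $Q_n:=Q_{z_ng_n(h)}$. A discontinuous additive map is unbounded on every ball about $0$. So there are $x_n\in X$ with
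$$\|x_n\|\le2^{-n}\qquad\text{and}\qquad\|Q_n\Phi(x_n)\|>n\|Q_n\|.$$
Take $f_n\in C_c(U_n)$ with $0\le f_n\le1$ and $f_ng_n=g_n$. Put $x:=\sum_mf_m(h)x_m$ and $r_n:=x-f_n(h)x_n$. Then $f_n(h)r_n=0$, so that
$$x-x_n\ =\ (1-f_n(h))(r_n-x_n).$$
Since $g_n(1-f_n)=0$, Relation \eqref{eq:hyp} gives $Q_n\Phi(x)=Q_n\Phi(x_n)$. Therefore $\|\Phi(x)\|>n$ for every $n$, which is absurd.

By a partition of unity, $g(h)\in R$ for all $g\in C_c(\mathbb R\setminus S)$. We next show that these elements lie in $N$. Given such a $g$, choose $f\in C_c(\mathbb R\setminus S)$ equal to $1$ near $\supp g$. For $c\in C$ write
$$g(h)c\ =\ g(h)cf(h)+m,\qquad\text{where }m:=g(h)\,c\,(1-f(h)).$$
The first summand is in $R$, because $R$ is a left ideal. The functions $g$ and $1-f$ have disjoint supports, and $f(h)m=m$. Applying Lemma \ref{lem:beta}(b) to $\beta(a,b):=Q_{zf(h)a}\Phi(bx)$, we get
$$Q_{zm}\Phi(x)\ =\ Q_{zf(h)}\Phi(mx)\qquad(z\in Z;\ x\in X).$$
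The right hand side is continuous in $x$, since $f(h)\in R$. Thus $m\in R$, and $g(h)C\subseteq R$. The same holds for $\bar g$, so $g(h)\in N$.

It follows that $g(h)\in\overline N$ for every continuous $g$ vanishing on $S$. Hence the image of $h$ in $C/\overline N$ has finite spectrum. A $C^*$-algebra in which all self-adjoint elements have finite spectrum is finite dimensional \cite[Exercise 4.6.14]{KR}. So $N$ is large.
\end{proof}

We apply the lemma first to the right action of $M(A)$.

\begin{theorem}\label{thm:local}
Let $E$ and $F$ be Hilbert $A$-modules, and let $\Phi:E\to F$ be additive and local. Suppose that $\Phi$ is linear, or that $A$ has no non-zero commutative ideal. Then $\Phi$ is a linear $A$-module map, and it is bounded on $E(1-e)$ for some small projection $e\in M(A)$.
\end{theorem}
\begin{proof}
If $m\in M(A)$ and $xm=0$, then $\Phi(x)mA=0$, and so $\Phi(x)m=0$. Therefore $\Phi(xb)a=0$ whenever $a,b\in M(A)$ satisfy $ba=0$. Lemma \ref{lem:beta}(a), applied to $(b,a)\mapsto\Phi(xb)a$, gives
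\begin{equation}\label{eq:idem}
\Phi(xp)\ =\ \Phi(x)p\qquad(x\in E;\ p=p^2\in M(A)).
\end{equation}

Use Lemma \ref{lem:key}, with left and right interchanged, for $C=Z=M(A)$, $X=E$ and $Q_m(y):=ym$. It yields a large ideal $N$ with $\FS(\Phi)N=0$. Let $e$ be as in Lemma \ref{lem:large}(a). For $s\in\FS(\Phi)$ we have $\la s,s\ra N=0$, so $\la s,s\ra\in eM(A)$ and $s(1-e)=0$. By Lemma \ref{lem:sep} and \eqref{eq:idem}, the map
$$\Phi_1(x)\ :=\ \Phi(x)(1-e)\ =\ \Phi(x(1-e))$$
is continuous. Lemma \ref{lem:beta}(d), applied to $(b,a)\mapsto\Phi_1(xb)a$, now gives
\begin{equation}\label{eq:sa}
\Phi_1(xh)\ =\ \Phi_1(x)h\qquad(x\in E;\ h=h^*\in A).
\end{equation}
If $\Phi$ is linear, then $\Phi_1$ is a module map by \eqref{eq:sa}. Also $\Phi(xa)=\Phi(x)a$ for $a\in eA$ by \eqref{eq:idem}, since $eA$ is spanned by projections. Adding the two parts, we see that $\Phi$ is a module map.

Suppose now that $A$ has no non-zero commutative ideal. Then $eA$ is a direct sum of matrix algebras of size at least $2$. Such an algebra is generated as a ring by its idempotents, because $\lambda e_{ij}=(e_{ii}+\lambda e_{ij})-e_{ii}$ and $\lambda e_{ii}=(\lambda e_{ij})e_{ji}$ for $i\ne j$. Hence again $\Phi(xa)=\Phi(x)a$ for $a\in eA$.

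The map $\Phi_1$ is real linear, so $\delta(x):=\Phi_1(ix)-i\Phi_1(x)$ is conjugate linear. By \eqref{eq:sa}, $\delta(xa)=\delta(x)a^*$ for $a\in A$. Computing $\delta(xab)$ in two ways, we find that $\la\delta(x),\delta(x)\ra$ lies in
$$I\ :=\ \{c\in A:\ c[a,b]=0\text{ for all }a,b\in A\}.$$
This is a closed two-sided ideal, as $d[a,b]=[da,b]-[d,b]a$. It is commutative, since $[a,b]^*[a,b]=0$ for $a,b\in I$. So $I=0$ and $\delta=0$. Thus $\Phi_1$ is linear, and $\Phi$ is a module map as before. Finally, a module map is linear, by (H1).
\end{proof}

Part (a) of the next theorem contains the conjecture of Leung, Ng and Wong. It could be deduced from Theorem \ref{thm:local} and \cite[Theorem 3.2]{LNW}. We give a direct proof, which also covers pairs.

\begin{theorem}\label{thm:main}
Let $A$ be any $C^*$-algebra, let $E$ and $F$ be Hilbert $A$-modules, and let $\Phi,\Psi:E\to F$ be linear maps.

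\smnoind (a) $\Phi$ is local and orthogonality preserving if and only if there is $u\in Z(M(I_E))_+$ such that
$$\la\Phi(x),\Phi(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E).$$
In this case $u$ is unique, and $\Phi$ is a bounded $A$-module map.

\smnoind (b) If $\Phi$ and $\Psi$ are local, and $\la\Phi(x),\Psi(y)\ra=0$ whenever $\la x,y\ra=0$, then there is a unique $u\in Z(M(I_E))$ such that
$$\la\Phi(x),\Psi(y)\ra\ =\ u\la x,y\ra\qquad(x,y\in E).$$

\smnoind (c) If $A$ has no non-zero commutative ideal, then (a) and (b) hold for all additive maps $\Phi$ and $\Psi$.
\end{theorem}
\begin{proof}
(b) Uniqueness is clear. By Theorem \ref{thm:local}, $\Phi$ and $\Psi$ are module maps. Taking the supremum of two small projections, we obtain a small projection $e$ such that both maps are bounded on $E(1-e)$. Put $V(x,y):=\la\Phi(x),\Psi(y)\ra$.

We claim that $\theta_{z,z}$ is balanced for $V$, for every $z\in E$. Write $\theta_{z,z}=h_0+h_1$ with $h_0:=\theta_{ze,ze}$ and $h_1:=\theta_{z(1-e),z(1-e)}$. The element $\la ze,ze\ra\in eA$ is annihilated by a non-zero polynomial $P$, and then $h_0P(h_0)=0$. So $h_0$ is a linear combination of projections, and it is balanced by Remark \ref{rem:bal}. The same remark shows that $h_1$ is balanced for the bounded form
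$$V(x,y)(1-e)\ =\ V(x(1-e),y(1-e)).$$
As $h_1E\subseteq E(1-e)$, it is also balanced for $V$. This proves the claim. By polarization, $V(\theta_{z,w}x,y)=V(x,\theta_{w,z}y)$, that is,
\begin{equation}\label{eq:swap}
\la x,w\ra V(z,y)\ =\ V(x,w)\la z,y\ra\qquad(w,x,y,z\in E).
\end{equation}

Given $v\in E$, write $v=w\la w,w\ra$ as in (H1). By \eqref{eq:swap},
$$V(x,v)=\la x,wV(w,w)\ra\quad\text{and}\quad V(v,y)=\la wV(w,w)^*,y\ra\qquad(x,y\in E).$$
Hence there are maps $T,T':E\to E$ with $V(x,y)=\la x,Ty\ra=\la T'x,y\ra$. Thus $T\in\CL(E)$, and $V$ takes values in $I_E$. Relation \eqref{eq:swap} now reads
$$wV(z,y)\ =\ T(w\la z,y\ra)\qquad(w,y,z\in E).$$
By (H2), $\|\sum_iV(z_i,y_i)\|\le\|T\|\,\|\sum_i\la z_i,y_i\ra\|$ for all finite sums. So there is a bounded linear map $L:I_E\to I_E$ with $L(\la z,y\ra)=V(z,y)$, and $wL(a)=T(wa)$ for $w\in E$ and $a\in I_E$. The last identity gives $L(ab)=L(a)b=aL(b)$. Therefore $L$ is multiplication by an element $u\in Z(M(I_E))$.

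\smnoind (a) If $u$ exists, then $\Phi$ preserves orthogonality and $\|\Phi(x)\|^2\le\|u\|\|x\|^2$. It is local, since $\la\Phi(x)a,\Phi(x)a\ra=a^*u\la x,xa\ra$. Conversely, apply (b) with $\Psi=\Phi$. Taking adjoints shows that $u=u^*$. If $u_-$ is its negative part, then
$$0\ \le\ \la\Phi(xu_-),\Phi(xu_-)\ra\ =\ -u_-^3\la x,x\ra\ \le\ 0\qquad(x\in E),$$
so that $u_-=0$.

\smnoind (c) In this case additive local maps are linear, by Theorem \ref{thm:local}.
\end{proof}

From now on $F$ is a Hilbert module over a second $C^*$-algebra $B$, and we assume no relation between $\Phi$ and the module actions. We apply Lemma \ref{lem:key} to the left action of $\CL(E)$. For an ideal $N\subseteq\CL(E)$, we write $NE$ for the linear span of $\{kx:k\in N,\ x\in E\}$.

\begin{theorem}\label{thm:gen}
Let $E$ be a Hilbert $A$-module, $F$ a Hilbert $B$-module, and $\Phi:E\to F$ any orthogonality preserving linear map. There is a large ideal $N\subseteq\CL(E)$ with the following properties.

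\smnoind (a) $\Phi$ is bounded on $NE$, and $\Phi(NE)$ is orthogonal to $\FS(\Phi)$.

\smnoind (b) $\la\Phi(k^*x),\Phi(y)\ra=\la\Phi(x),\Phi(ky)\ra$ for all $k\in\CL(E)$, $x\in NE$ and $y\in E$.

\smnoind In particular, if $\CL(E)$ has no non-zero finite dimensional representation (for instance, if $E=\ell^2(A)$), then $\Phi$ is bounded.
\end{theorem}
\begin{proof}
In Lemma \ref{lem:key} take $C=\CL(E)$ and $X=E$. Let $Z$ be $E$ with the right action $z\cdot a:=a^*z$, and put $Q_z:=\la\Phi(z),\cdot\,\ra$. If $ab=0$, then $\la a^*z,bx\ra=0$, so \eqref{eq:hyp} holds. We obtain a large ideal $N$ with $\la\Phi(NE),\FS(\Phi)\ra=0$.

Let $\kappa:=\|q\Phi\|$, with $q$ as in Lemma \ref{lem:sep}. For $x\in NE$, $y\in E$ and $s\in\FS(\Phi)$ we have $\la\Phi(x),\Phi(y)\ra=\la\Phi(x),\Phi(y)+s\ra$. Hence
$$\|\la\Phi(x),\Phi(y)\ra\|\ \le\ \kappa\,\|\Phi(x)\|\,\|y\|.$$
Taking $y=x$ gives $\|\Phi(x)\|\le\kappa\|x\|$, which proves (a). Since $NE$ is invariant under $\CL(E)$, it also follows that the bilinear map $(a,b)\mapsto\la\Phi(a^*x),\Phi(by)\ra$ is bounded. Lemma \ref{lem:beta}(d) gives (b). Under the last hypothesis, $N$ is a dense ideal in a unital $C^*$-algebra, and so $N=\CL(E)$.
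\end{proof}

Let $F_\Phi$ be the closed submodule of $F$ generated by $\Phi(E)$. We say that $\Phi$ is \emph{covariant} if there is a $*$-homomorphism $\pi:\CL(E)\to\CL(F_\Phi)$ with
$$\Phi(kx)\ =\ \pi(k)\Phi(x)\qquad(k\in\CL(E);\ x\in E).$$

\begin{theorem}\label{thm:cov}
Let $E$ be a Hilbert $A$-module, $F$ a Hilbert $B$-module, and $\Phi:E\to F$ a linear map. Assume one of the following:

\smnoind (i) $\Phi$ is injective and has closed range (for instance, $\Phi$ is bijective);

\noindent (ii) $\CL(E)$ has no character;

\noindent (iii) $\Phi$ is bounded.

\smnoind Then $\Phi$ preserves orthogonality if and only if it is covariant. In case (i), such a map is bounded on $(1-e)E$ for some small projection $e\in\CL(E)$.
\end{theorem}
\begin{proof}
Let $\Phi$ be covariant and $\la x,y\ra=0$. Write $x=hw$ with $h:=\theta_{w,w}$, as in (H1). Then $h^2y=w\la x,y\ra=0$, so $hy=0$. Hence $\la\Phi(x),\Phi(y)\ra=\la\Phi(w),\Phi(hy)\ra=0$.

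Conversely, let $\Phi$ preserve orthogonality, and put $V(x,y):=\la\Phi(x),\Phi(y)\ra$. We claim that every $k\in\CL(E)$ is balanced for $V$. In cases (ii) and (iii) this is Remark \ref{rem:bal}.

Assume (i). Let $N$ be as in Theorem \ref{thm:gen}, and let $e$ be as in Lemma \ref{lem:large}(a). As the range is closed, each element of $\FS(\Phi)$ has the form $\Phi(x)$. For $k\in N$, parts (b) and (a) of Theorem \ref{thm:gen} give
$$\la\Phi(kx),\Phi(kx)\ra\ =\ \la\Phi(k^*kx),\Phi(x)\ra\ =\ 0.$$
By injectivity, $Nx=0$. Thus $N\theta_{x,x}=0$, so that $\theta_{x,x}\in e\CL(E)$ and $x=ex$. We have shown that $\FS(\Phi)\subseteq\Phi(eE)$. On the other hand, $\Phi((1-e)E)$ is orthogonal to $\Phi(eE)$. So an element of the separating space of $\Phi|_{(1-e)E}$ is orthogonal to itself, and this restriction is bounded.

Now let $k\in\CL(E)$. The operator $ek$ is a linear combination of projections, so it is balanced for $V$. The operator $(1-e)k$ is balanced for the bounded form $V((1-e)x,(1-e)y)$. Since
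$$V(x,y)\ =\ V(ex,ey)+V((1-e)x,(1-e)y),$$
it is balanced for $V$ as well. This proves the claim.

If $v\in\CL(E)$ is unitary, the claim gives $V(vx,vy)=V(x,y)$. Therefore
$$\sum_i\Phi(x_i)b_i\ \mapsto\ \sum_i\Phi(vx_i)b_i\qquad(x_i\in E;\ b_i\in B)$$
is well defined, and extends to a unitary on $F_\Phi$ sending $\Phi(x)$ to $\Phi(vx)$. Unitaries span $\CL(E)$. So for each $k$ there is $\pi(k)\in\CL(F_\Phi)$ with $\pi(k)\Phi=\Phi k$, and it is unique because $\Phi(E)$ generates $F_\Phi$. By uniqueness, $\pi$ is a unital homomorphism. It sends unitaries to unitaries, so it preserves adjoints.
\end{proof}

We can now give the analogue of Uhlhorn's theorem in which only the linear structure and the orthogonality relation are given.

\begin{theorem}\label{thm:uhl}
Let $E$ be a Hilbert $A$-module and $F$ a Hilbert $B$-module. Let $\Phi:E\to F$ be a linear bijection such that $\Phi$ and $\Phi^{-1}$ preserve orthogonality.

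\smnoind (a) The map $\pi(k):=\Phi k\Phi^{-1}$ is a $*$-isomorphism of $\CL(E)$ onto $\CL(F)$, and $\pi(\CK(E))=\CK(F)$. In particular, $I_E$ and $I_F$ are strongly Morita equivalent.

\smnoind (b) If $I_E$ and $I_F$ are $\sigma$-unital, there are a $*$-isomorphism $\sigma:I_E\to I_F$ and a linear bijection $U:E\to F$ such that
$$U(xa)=U(x)\sigma(a)\quad\text{and}\quad\la Ux,Uy\ra=\sigma(\la x,y\ra)\qquad(x,y\in E;\ a\in I_E).$$
\end{theorem}
\begin{proof}
(a) Theorem \ref{thm:cov}, applied to $\Phi$ and $\Phi^{-1}$, shows that $\pi$ is a $*$-isomorphism. So $\pi(\CK(E))$ is a closed ideal of $\CL(F)$. By (H1), each $z\in F$ equals $\pi(k)z'$ for some $k\in\CK(E)$ and $z'\in F$. Then $\theta_{z,y}=\pi(k)\theta_{z',y}\in\pi(\CK(E))$ for all $y\in F$. Hence $\CK(F)\subseteq\pi(\CK(E))$, and equality follows by symmetry.

\smnoind (b) Identify $\CK(F)$ with $K:=\CK(E)$ by means of $\pi$. By (H2) and \cite[Proposition 6.7]{Lance}, $E$ and $F$ are countably generated left Hilbert $K$-modules, and $\Phi$ is a $K$-module bijection. Let $e\in K$ be the small projection of Theorem \ref{thm:cov}. It splits both left modules into orthogonal summands, which are again countably generated. By the left-handed version of Lemma \ref{lem:unitary}, $(1-e)E$ and $(1-e)F$ are unitarily equivalent.

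Write $eK=\bigoplus_jM_{n_j}$, and let $p_j$ be a minimal projection in $M_{n_j}$. Then $p_jE$ and $p_jF$ are separable Hilbert spaces, and as left Hilbert modules
$$eE\ \cong\ \bigoplus_j\mathbb C^{n_j}\otimes p_jE,\qquad eF\ \cong\ \bigoplus_j\mathbb C^{n_j}\otimes p_jF.$$
As $\Phi$ maps $p_jE$ bijectively onto $p_jF$, these two spaces either have the same finite dimension or are both infinite dimensional. In either case they are unitarily equivalent, and hence so are $eE$ and $eF$.

We thus have a unitary $U:E\to F$ of left Hilbert $K$-modules. By (H2), conjugation by $U$ gives a $*$-isomorphism $\sigma:I_E\to I_F$ with $U(xa)=U(x)\sigma(a)$. Finally,
$$U(z\la x,y\ra)\ =\ U(\theta_{z,x}y)\ =\ \theta_{Uz,Ux}(Uy)\ =\ U(z)\la Ux,Uy\ra\qquad(x,y,z\in E),$$
which shows that $\sigma(\la x,y\ra)=\la Ux,Uy\ra$.
\end{proof}

The following examples show that the remaining hypotheses cannot be omitted.

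\begin{example}\label{eg}
(a) Suppose that $A$ has a non-zero commutative closed ideal $I$. Let $E=F=I$ and $\Phi(x):=x^*$. As every $x\in I$ is normal, $xa=0$ implies $x^*a=0$. So $\Phi$ is additive and local, and it clearly preserves orthogonality. If \eqref{eq:u} held, the choice $y=x$ would give $u=1$, and the choice $y=ix$ would then give a contradiction. Thus the condition in Theorem \ref{thm:main}(c) is necessary as well as sufficient.

\smnoind (b) Let $e\in\CL(E)$ be small with $\dim eE=\infty$. As above, $eE\cong\bigoplus_j\mathbb C^{n_j}\otimes H_j$, and some $H_j$ is infinite dimensional. Let $\Phi$ be $1\otimes T$ on that summand, where $T$ is an unbounded linear bijection of $H_j$, and let $\Phi$ be the identity on the other summands of $E$. Then $\Phi$ commutes with $\CL(E)$, so $\Phi$ and $\Phi^{-1}$ preserve orthogonality. Combining this with Theorem \ref{thm:cov}, we see that \emph{all orthogonality preserving linear bijections defined on $E$ are bounded if and only if $\dim eE<\infty$ for every small projection $e\in\CL(E)$.}

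\smnoind (c) This is a version of an example of Jarosz \cite{Jar}. Let $E=A=C[0,1]$, and let $\mathbb F$ be the ultrapower of the field $\mathbb C$ along a free ultrafilter on $\mathbb N$. Choose a linear functional $\lambda$ on $\mathbb F$ that takes the value $1$ at the class of $(1/n)_n$, and put $\varphi(f):=\lambda\big([(f(1/n))_n]\big)$. Since $\mathbb F$ is a field, $\varphi:E\to\mathbb C$ preserves orthogonality. It is unbounded, because it takes the value $1$ at each function $\min\{t,1/m\}$. So $\varphi$ is a surjective unbounded preserver, and $f\mapsto(f,\varphi(f))\in A\oplus\mathbb C$ is an injective one. Neither is covariant, since a covariant map on $A$ has the form $f\mapsto\pi(f)\Phi(1)$ and is bounded. Hence neither half of condition (i) in Theorem \ref{thm:cov} suffices on its own. The example also shows that $N$ cannot be chosen closed in Theorem \ref{thm:gen}.

\smnoind (d) Let $H_1$ and $H_2$ have orthonormal bases of cardinalities $\aleph_0$ and $2^{\aleph_0}$. Both spaces have Hamel dimension $2^{\aleph_0}$. Any linear bijection $\bar H_1\to\bar H_2$ preserves orthogonality in both directions, although $\CK(H_1)\not\cong\CK(H_2)$. So $\sigma$-unitality is needed in Theorem \ref{thm:uhl}(b).

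\smnoind (e) The identity map from the Hilbert $(\mathbb C\oplus\mathbb C)$-module $\mathbb C\oplus\mathbb C$ to the Hilbert space $\mathbb C^2$ preserves orthogonality. So both directions are needed in Theorem \ref{thm:uhl}.
\end{example}

\section{Extending the method to zero product preservers}

Taking $E=A$ and $F=B$ above, we see that a linear bijection $\Phi:A\to B$ for which $a^*b=0$ implies $\Phi(a)^*\Phi(b)=0$ is bounded. If the implication holds in both directions, then $A\cong B$. We now treat the relation $ab=0$. No positivity is available here, and we compensate by using Lemma \ref{lem:key} on both sides. The point of the following theorem is the continuity of $\Phi$. The form of a bounded surjective zero product preserver is known \cite{CKLW,ABEV}, and we include that step for completeness.

\begin{theorem}\label{thm:zp}
Let $\Phi:A\to B$ be a linear bijection between $C^*$-algebras such that $\Phi(a)\Phi(b)=0$ whenever $ab=0$. Then $\Phi$ is bounded, and there are an algebra isomorphism $\pi:A\to B$ and an invertible $w\in Z(M(B))$ with
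$$\Phi(a)\ =\ w\pi(a)\qquad(a\in A).$$
\end{theorem}
\begin{proof}
Put $\FS:=\FS(\Phi)$. Apply Lemma \ref{lem:key} with $C=M(A)$, $X=Z=A$ and $Q_z(y):=\Phi(z)y$. Apply it again, with left and right interchanged, to $Q_z(y):=y\Phi(z)$. By Lemma \ref{lem:large}(b), there is one large ideal $N\subseteq M(A)$ with
\begin{equation}\label{eq:two}
\Phi(zk)\,\FS\ =\ 0\ =\ \FS\,\Phi(kz)\qquad(z\in A;\ k\in N).
\end{equation}

Let $x\in A$ satisfy $\Phi(x)\in\FS$. Fix $c\in N$ and $\epsilon>0$, and put
$$g\ :=\ (c^*c-\epsilon)_+,\qquad f\ :=\ c^*c\,\big(\max\{c^*c,\epsilon\}\big)^{-1},$$
using the functional calculus. Then $fg=gf=g$ and $f,g\in N$. For $z\in A$, the bilinear map $\beta(a,b):=\Phi(zfa)\Phi(bfx)$ on $M(A)$ vanishes on zero products. It is separately continuous, by \eqref{eq:two} and Lemma \ref{lem:sep}. Lemma \ref{lem:beta}(d) gives $\beta(1,g)=\beta(g,1)$. Since $(1-f)g=g(1-f)=0$, we obtain
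$$\Phi(z)\Phi(gx)\ =\ \Phi(zf)\Phi(gx)\ =\ \Phi(zg)\Phi(fx)\ =\ \Phi(zg)\Phi(x)\ =\ 0,$$
where the last step uses \eqref{eq:two}. As $\Phi$ is bijective and $z$ is arbitrary, $gx=0$. Letting $\epsilon\to0$ gives $c^*cx=0$, and so $cx=0$. Thus $Nx=0$. With $e$ as in Lemma \ref{lem:large}(a), we conclude that $\FS\subseteq\Phi(eA)$.

Let $s\in\FS$, say $s=\lim\Phi(x_n)$ with $x_n\to0$. Since $eA$ is finite dimensional, $s=\lim\Phi((1-e)x_n)$, and therefore $s\,\Phi(eA)=0$. On the other hand, $s\in\Phi(eA)$ implies $s\,\Phi((1-e)A)=0$. Hence $sB=0$ and $s=0$. So $\Phi$ is bounded.

Lemma \ref{lem:beta}(d) now gives $\Phi(xc)\Phi(y)=\Phi(x)\Phi(cy)$ for $x,y\in A$ and $c\in M(A)$. This says that the formulas
$$\pi(c)\Phi(y):=\Phi(cy),\qquad\Phi(x)\pi(c):=\Phi(xc)$$
define a multiplier $\pi(c)\in M(B)$, and $\pi:M(A)\to M(B)$ is a homomorphism. If $\Phi(x)\Phi(y)=0$, then for every $z\in A$,
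$$\Phi(z)\Phi(xy)\ =\ \Phi(zx)\Phi(y)\ =\ \pi(z)\Phi(x)\Phi(y)\ =\ 0,$$
so that $xy=0$. Thus $\Phi^{-1}$ also preserves zero products, and the same construction applied to it gives an inverse of $\pi$. Hence $\pi(A)$ is an ideal of $M(B)$, and $B=\Phi(A\cdot A)=\pi(A)B\subseteq\pi(A)$. By symmetry, $\pi(A)=B$. The bijection $L:=\Phi\circ\pi^{-1}$ of $B$ satisfies $L(bb')=L(b)b'=bL(b')$. It is therefore multiplication by an invertible central multiplier $w$.
\end{proof}

Algebraically isomorphic $C^*$-algebras are $*$-isomorphic \cite{Gar}. So Theorem \ref{thm:zp} shows that every $C^*$-algebra is determined by its linear structure and its zero products.

\end{document}
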